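\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\tw{\widetilde W}
\def\tz{\widetilde Z}
\def\met{E_T^{\rm miss}}
\begin{document}

\title{ABSOLUTE NEUTRALINO AND CHARGINO MASSES FROM LHC TRILEPTONS\\
WITHOUT A PRODUCTION MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lepton pair in $pp\to\tw_1\tz_2\to3\ell+\met$ determines
$m_{\tz_1}$ and $m_{\tz_2}$ separately, even if the production mechanism,
the $\tz_2$ polarization and the dilepton mass spectrum are all unknown.
The distribution of the dilepton four-velocity obeys a wave equation whose
time variable is a function of $m(\ell\bar\ell)$ and the two masses. The
equation is local, so it can be applied entirely inside the detector
acceptance. It gives the masses in closed form, through a ratio of two
$3\times3$ determinants of weighted histograms, and this formula remains
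exact after cuts. We prove that it is nondegenerate for lepton $p_T$ and
rapidity cuts combined with any cuts on the rest of the event. It needs
neither $\met$ nor, for massive $\tz_1$, a kinematic edge, and it continues
to hold when $\tz_2\to\tz_1Z$ is open. We also give forms that require no
differentiation of data. A standard endpoint then supplies $m_{\tw_1}$.
The results are analytic; detector resolution and backgrounds are not
simulated.
\end{abstract}
\maketitle

\section{Introduction}

Charginos and neutralinos may still be light enough to be found at the
LHC. In simplified models, the ATLAS trilepton search \cite{ATLAS} excludes
wino-like states up to
\begin{equation}
m_{\tz_2}\simeq640\ {\rm GeV}\quad(\hbox{on-shell }WZ),\qquad
m_{\tz_2}\simeq300\ {\rm GeV}\quad(\hbox{off-shell }WZ),
\end{equation}
and higgsino-like states up to 210 GeV. If a signal appears, the masses
will have to be inferred from events with three invisible particles.

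Baer, Chen, Paige and Tata \cite{BCPT} showed that a clean $\tw_1\tz_2$
sample can be isolated at the LHC until the ``spoiler'' decays
$\tz_2\to\tz_1Z$ and $\tz_2\to\tz_1H$ open. They obtained one exact mass
relation, the dilepton edge at $m_{\tz_2}-m_{\tz_1}$. Their second relation
was a fit to the simulated mean cluster transverse mass, accurate to
3--6 GeV and tied to their cuts.

Later work, reviewed in Ref.~\cite{REVIEW}, offers three main routes to
the absolute mass scale in a decay of this kind. The first fits the shape
of the dilepton mass spectrum \cite{SHAPE,CKMP}. This needs the decay
matrix element, which is sensitive to the slepton masses \cite{NY}, and
the distortion of the shape by cuts depends on the production model. The
second uses endpoints and kinks of transverse variables \cite{KINK,ASYM}.
These are kinematically exact, but they need $\met$ and events near the
boundary of phase space.

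The third route uses features that do not depend on the boost of the
parent, and is closest to ours. Kawabata {\it et al.} \cite{KSSY}
constructed weights whose integral against the lepton energy spectrum
vanishes for any boost distribution. They require an unpolarized parent
and a known rest-frame spectrum, and they correct for cuts by simulation.
Agashe, Franceschini, Kim and Wardlow \cite{AFKW}, extending the
energy-peak method \cite{AFK}, sliced a three-body decay in the visible
mass and treated each slice as a two-body decay. We adopt their slicing.
The energy peak of a massive daughter is not boost invariant, however, so
they extract its rest-frame energy with an empirical template, and their
cuts must leave the peak undistorted. We know of no earlier relation among
bulk distributions that is exact, free of both the production model and
the decay spectrum, and valid after cuts.

We therefore ask:
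\begin{enumerate}
\item Do the accepted events fix both neutralino masses when neither the
production mechanism nor the dilepton spectrum is known?
\item Is there an explicit formula for them that is exact after cuts?
\item What survives when the spoiler decays are open?
\item Does the chargino mass follow?
\end{enumerate}
Section~II states our assumptions and treats the cuts on individual
leptons. Section~III derives the wave equation. Section~IV contains the
main result, Eq.~(\ref{main}), with its proof and consequences.
Section~V summarizes the results and their limitations. Our subject is the
mass determination of Ref.~\cite{BCPT}; we make no claim about discovery
reach.

\section{Neutralino production, decay and event selection}

We write
\[
M=m_{\tz_2},\qquad M_0=m_{\tz_1},\qquad \delta=M-M_0,\qquad D=M^2-M_0^2 .
\]
We use $e\mu^+\mu^-$ and $\mu e^+e^-$ events, in which the pair from the
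$\tz_2$ is identified by flavor, and we neglect lepton masses. The $\tz_2$
has momentum $P=Mv$. The pair has mass $m$ and momentum $q=mu$. The
direction of the $\ell^-$ in the pair rest frame, reached by a pure boost,
is $n$. Everything else that is observed, such as the third lepton and the
hadrons, is denoted by $z$. All distributions below are expected event
rates.

We assume the following.
\begin{itemize}
\item The $\tz_2$ is a narrow spin-$1/2$ Majorana fermion. Its production
is described by an {\it arbitrary} spin density matrix depending on
$(v,z)$. The trace $\rho(v,z)$ is integrable, and it has bounded support
in $v$ because the beam energy is finite. This allows any parton
distributions, QCD radiation, spin correlations or cascade production.
\item The $\tz_1$ is also Majorana. The decay either conserves CP, or has
no absorptive phase other than one common to all its amplitudes. Pure $Z$
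exchange, including the $Z$ width, is of the second type.
\item The decay proceeds through $Z$, photon or Higgs exchange,
four-fermion contact terms, or sleptons heavier than $M$, with any
couplings. Its spectrum $g(m)$ is treated as an {\it unknown} smooth
function, positive in the range of $m$ that is used.
\item The selection efficiency $\epsilon(m,u,n,z)$ is a known function of
the observed variables. All the cuts of Ref.~\cite{BCPT} have this form.
Backgrounds are taken as subtracted. Resolution and QED radiation are
neglected.
\end{itemize}

Four-velocities lie on the hyperboloid ${\cal H}=\{u^2=1,\ u^0>0\}$, on
which the distance $d$ is given by $\cosh d=u\cdot v$. The condition
$(P-q)^2=M_0^2$ says that $u$ lies at a distance $\xi(m)$ from $v$, where
\begin{equation}
\cosh\xi=\frac{D+m^2}{2Mm}
=\frac1m\left(\delta-\frac{\delta^2-m^2}{2M}\right).
\label{xi}
\end{equation}
Thus $\xi=0$ at the edge $m=\delta$, and $\xi$ grows as $m$ decreases. We
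have $4M^2m^2\sinh^2\xi=(D-m^2)^2-4M_0^2m^2$ and
$\xi'\sinh\xi=-(D-m^2)/(2Mm^2)$, where a prime denotes $d/dm$. Therefore
\begin{equation}
\frac{1}{m^2\xi'^2}=1-\frac{4M_0^2m^2}{(D-m^2)^2}.
\label{speed}
\end{equation}

The polarization drops out by a known property of Majorana decays
\cite{MAJ}, whose proof we recall. In the $\tz_2$ rest frame, the rate
integrated over $n$ and summed over final spins is at most linear in the
polarization ${\bf s}$. By rotational invariance it is proportional to
$g(m)[1+\alpha(m)\,{\bf s}\cdot\hat{\bf q}]$. The initial and final
particle contents are self-conjugate. CP reverses $\hat{\bf q}$ and
preserves ${\bf s}$. Without absorptive phases, CPT equates the rates for
${\bf s}$ and $-{\bf s}$ at fixed $\hat{\bf q}$. Either symmetry gives
$\alpha=0$. Hence, for given $(v,z,m)$, the velocity $u$ is uniformly
distributed on the sphere of radius $\xi(m)$ about $v$.

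This statement concerns the integral over all lepton directions,
\[
F(m,u,z)=\int dn\,f(m,u,n,z),
\]
where $f$ is the rate before cuts. We observe only $\epsilon f$. However,
$F$ can be recovered wherever the accepted directions have positive area.

Suppose first that slepton exchange is absent or pointlike. The leptons
are then created by local bilinears, which carry angular momentum
$J\le1$. The squared amplitude is a polynomial of degree at most two in
$n$ for every $v$ and every spin state, and so is $f$. We can therefore
use the method of angular moments \cite{MOM}. Let ${\bf e}(n)$ be the
column of the nine real spherical harmonics of degree at most two. At each
$(m,u,z)$ define
\begin{equation}
G=\int dn\,\epsilon\,{\bf e}\,{\bf e}^T,\qquad
{\bf c}=\int dn\,{\bf e},\qquad
\omega={\bf c}^TG^{-1}{\bf e}(n).
\label{omega}
\end{equation}
The matrix $G$ is positive definite, since a nonzero combination of
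harmonics cannot vanish on a set of positive area. Writing
$f={\bf e}^T{\bf a}$, we find
\begin{equation}
\int dn\,\omega\,\epsilon f={\bf c}^TG^{-1}G\,{\bf a}=F .
\label{unfold}
\end{equation}
The event weight $\omega$ depends on the selection alone. It contains no
masses, couplings or production model.

For sleptons of finite mass, the amplitude also contains the factors
$[m_{\tilde\ell}^2-(P-p_{\ell^\pm})^2]^{-1}$. Their denominators are affine
in $n$ and are at least $m_{\tilde\ell}^2-M^2>0$. They are thus analytic in
$n$, uniformly over the compact set of contributing $v$. So $f$ is real
analytic in $n$, and its accepted part still determines $F$ uniquely. The
uniqueness results below remain exact in this case, but the weights become
approximate. If harmonics up to degree $k$ are kept in Eq.~(\ref{omega}),
the error in $F$ is at most $(4\pi+\int\epsilon|\omega|\,dn)$ times the
uniform distance from $f$ to the polynomials of degree $k$.

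We define a {\it window} to be an interval $I$ of $m$, bounded away from
zero, together with an open set $U$ of $(u,z)$, such that the accepted
directions have positive area throughout $I\times U$. On a window, $F$ is
observable.

Windows are large. Parametrize
\[
u=(\cosh r\cosh y,\ \sinh r\cos\phi,\ \sinh r\sin\phi,\ \cosh r\sinh y),
\]
so that $y$ is the pair rapidity and
$m\cosh r=m_T\equiv(m^2+q_T^2)^{1/2}$. Consider the lepton momenta
$q/2\pm k$, where $k$ is transverse, perpendicular to ${\bf q}_T$, and of
length $m/2$. Both leptons have rapidity $y$ and transverse momentum
$m_T/2$. For the cuts $p_T(\ell)>p_0$ and $|\eta(\ell)|<\eta_0$, we may
therefore take
\begin{equation}
U=V\times{\cal Z},\qquad
V=\{\,|y|<\eta_0,\ \cosh r>2p_0/\inf I\,\},
\label{window}
\end{equation}
where ${\cal Z}$ is the region allowed by the cuts on the rest of the
event. Cuts that link the pair to $z$, such as a cut on $\met$, change the
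shape of $U$ but not Eq.~(\ref{unfold}).

\section{A wave equation for the signal}

The metric on ${\cal H}$ is $dr^2+\sinh^2r\,d\phi^2+\cosh^2r\,dy^2$, and its
Laplacian is
\begin{equation}
\nabla^2=\partial_r^2+(\coth r+\tanh r)\,\partial_r
+\frac{\partial_\phi^2}{\sinh^2r}+\frac{\partial_y^2}{\cosh^2r}.
\label{lap}
\end{equation}
For a smooth test function $h(u,z)$ supported in $U$, define
\begin{equation}
X_h(m)=\int du\,dz\,h\,F,\qquad Y_h(m)=\int du\,dz\,(\nabla^2h)\,F,
\end{equation}
where $du$ is the invariant volume element. By Eq.~(\ref{unfold}), these
are the dilepton mass histograms of the accepted events, filled with the
weights $\omega h$ and $\omega\nabla^2h$. The weights are bounded if
$G^{-1}$ is bounded on the support of $h$. Since the events occupy a
bounded region, the behavior of $h$ at infinity is irrelevant.

Let $S_\xi h(v,z)$ be the average of $h(\cdot,z)$ over the sphere of
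radius $\xi$ about $v$. The isotropy shown in Sec.~II gives
\begin{equation}
X_h(m)=g(m)\,x_h(\xi(m)),\qquad
x_h(\xi)\equiv\int dv\,dz\,\rho(v,z)\,S_\xi h(v,z).
\label{fact}
\end{equation}
A sphere in ${\cal H}$ has area $4\pi\sinh^2\xi$. Gauss's theorem on the
enclosed ball therefore reads
\[
\sinh^2\xi\ \partial_\xi S_\xi h=\int_0^\xi dt\,\sinh^2t\ S_t\nabla^2h .
\]
We differentiate this in $\xi$ and integrate against $\rho$. With a dot
for $d/d\xi$, the result is
\begin{equation}
\ddot x_h+2\coth\xi\ \dot x_h=x_{\nabla^2h}.
\label{darboux}
\end{equation}
This is the classical Darboux equation for spherical means \cite{HELG}.
In terms of $w_h=x_h\sinh\xi$ it becomes
\begin{equation}
\ddot w_h=w_h+w_{\nabla^2h},\qquad w_h(0)=0 .
\label{wave}
\end{equation}
In other words, $F\sinh\xi/g$ is annihilated by the wave operator
$\partial_\xi^2-\nabla^2-1$.

The production density enters Eq.~(\ref{wave}) only as initial data at the
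edge, and the masses enter only through the relation between $\xi$ and
$m$. Because $\nabla^2h$ vanishes outside the support of $h$, the equation
never refers to pair momenta outside the window.

\section{Determining neutralino and chargino masses}

\subsection{The two neutralino masses}

Choose three test functions, and collect their histograms into column
vectors ${\bf X}(m)$ and ${\bf Y}(m)$. Let
${\cal W}(m)=\det[{\bf X},{\bf X}',{\bf X}'']$. Under the assumptions of
Sec.~II, our main result has three parts.

\begin{description}
\item[(a)] {\it Wherever ${\cal W}\ne0$,}
\begin{equation}
K(m)\equiv
\frac{\det[{\bf X},{\bf X}',{\bf Y}]}{m^2\det[{\bf X},{\bf X}',{\bf X}'']}
=1-\frac{4M_0^2\,m^2}{(M^2-M_0^2-m^2)^2}.
\label{main}
\end{equation}

\item[(b)] {\it If ${\cal W}\ne0$ at one point of $I$, then all models that
reproduce the accepted rate in the window have the same $M_0$. If $M_0>0$
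they also have the same $M$. If $M_0=0$, the edge gives $M=\delta$.}

\item[(c)] {\it Suppose that $U$ contains a product $V\times{\cal Z}$ with
$V$ connected and open. Suppose also that $I\times V\times{\cal Z}$ contains
signal, while $I\times V_0\times{\cal Z}$ contains none for some nonempty
open $V_0\subset V$. Then there are test functions with
${\cal W}\not\equiv0$. In particular, this holds for the window
(\ref{window}) for every production model that populates it.}
\end{description}

To prove (a), write ${\bf X}=g\,{\bf x}$ and use Eq.~(\ref{darboux}):
\begin{align*}
{\bf X}'&=g\xi'\,\dot{\bf x}+g'{\bf x},\\
{\bf X}''&=g\xi'^2\,\ddot{\bf x}+(2g'\xi'+g\xi'')\,\dot{\bf x}+g''{\bf x},\\
{\bf Y}&=g\,\ddot{\bf x}+2g\coth\xi\ \dot{\bf x}.
\end{align*}
Multiples of earlier columns do not affect a determinant, so
\[
{\cal W}=g^3\xi'^3\det[{\bf x},\dot{\bf x},\ddot{\bf x}],\qquad
\det[{\bf X},{\bf X}',{\bf Y}]
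=g^3\xi'\det[{\bf x},\dot{\bf x},\ddot{\bf x}].
\]
Both $g$ and $\rho$ cancel in the ratio. This leaves $K=1/(m\xi')^2$, and
Eq.~(\ref{speed}) completes the proof.

For (b), continuity gives an interval on which ${\cal W}\neq0$. There $K$ is
fixed by the accepted rate. It equals one if and only if $M_0=0$.
Otherwise, since $D>m^2$,
\begin{equation}
\frac{m}{\sqrt{1-K(m)}}=\frac{D-m^2}{2M_0}.
\label{line}
\end{equation}
The observable on the left is a straight line in $m^2$. Its slope gives
$M_0$, and its intercept then gives $M^2=D+M_0^2$. The straightness of the
line is a test of the assumptions.

For (c), take $U=V\times{\cal Z}$ and suppose that ${\cal W}\equiv0$ for
every triple of test functions. Regard $x(\xi):h\mapsto x_h(\xi)$ as a
distribution on $U$. Then $x$, $\dot x$ and $\ddot x$ are linearly
dependent at every $\xi$. Restrict to an interval on which $x\ne0$. If $x$
and $\dot x$ are independent at some point, then $\ddot x=ax+b\dot x$
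nearby. Otherwise $\dot x=ax$ throughout. The scalar coefficients are
smooth in $\xi$, by Cramer's rule applied to fixed test functions.

In either case all the $x_h$ obey the same linear ordinary differential
equation, of order at most two, near some $\xi_0$. So $x(\xi)$ and its
derivatives remain in the space ${\cal V}$ spanned by $x(\xi_0)$ and
$\dot x(\xi_0)$. Equation~(\ref{darboux}) and its $\xi$ derivative show
that $\nabla^2$ maps ${\cal V}$ into itself. By the Cayley--Hamilton
theorem,
\begin{equation}
p(\nabla^2)\,x(\xi_0)=0
\label{degen}
\end{equation}
for a monic polynomial $p$ of degree one or two. This equation is elliptic
and has analytic coefficients. After smearing in $z$, its solution is
therefore real analytic in $u$ \cite{HOR}. It vanishes on $V_0$, and hence
on all of the connected set $V$. This contradicts $x(\xi_0)\ne0$.

Finally, the set $V$ in Eq.~(\ref{window}) is connected and unbounded in
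$q_T$, so it contains a region without events. This proves (c).

The argument leading to Eq.~(\ref{degen}) applies to any populated window,
including one bounded by $\met$ or isolation cuts. The method can fail
there only if, on some interval of $m$, the function $F$ is a sum of at
most two products $A(u,z)B(m)$ and satisfies Eq.~(\ref{degen}). This is a
property of the observed distribution and can be checked. Some such
exception is unavoidable. If $\rho$ is independent of $v$ throughout the
region that feeds the window, then $F$ is $g(m)$ times a function of $z$
and carries no information on $\xi(m)$.

As a check, remove the cuts on the pair and take $h=1$, $u^0$ and
$\cosh2r$. By Eq.~(\ref{lap}) these are eigenfunctions of $\nabla^2$ with
eigenvalues 0, 3 and 8. Equation~(\ref{wave}) gives
\begin{equation}
{\bf x}=\left(c_0,\ \ c_1\cosh\xi,\ \ \tfrac13c_2\,(4\cosh^2\xi-1)\right)^T,
\label{eigen}
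\end{equation}
where the $c_j$ are positive moments of $\rho$. Direct evaluation gives
$\frac83c_0c_1c_2\sinh^3\xi$ for both
$\det[{\bf x},\dot{\bf x},\ddot{\bf x}]$ and
$\det[{\bf x},\dot{\bf x},{\bf Y}/g]$, as (a) requires. Here ${\cal W}$ is
nonzero for every $\rho$ and is built from low moments of the whole
sample.

\subsection{Sum rules without derivatives}

Second derivatives of histograms are noisy, so we also give integrated
forms. Let the window extend to the edge. Take test functions $h_0$, $h_1$
and $h_2$, with $x_{h_0}>0$ over the range used, including $\xi=0$. Form
the weighted averages
\[
R_j=X_{h_j}/X_{h_0},\qquad L_j=Y_{h_j}/X_{h_0},
\]
in which $g$ cancels. Given $\delta$ and a trial value of $M$,
Eq.~(\ref{xi}) turns these into functions of $\xi$. Let $w$ solve
$\ddot w=(1+L_0)w$ with $w(0)=0$ and $\dot w(0)=1$. For the true mass,
\begin{equation}
R_j(\xi)=R_j(0)+\int_0^\xi\frac{dt}{w(t)^2}
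\int_0^td\tau\,w(\tau)^2\,\bigl[L_j-R_jL_0\bigr](\tau),\qquad j=1,2.
\label{integ}
\end{equation}
Indeed, Eq.~(\ref{wave}) shows that $w$ is proportional to $w_{h_0}$, and
that $w_j=R_jw$ obeys $\ddot w_j=w_j+L_jw$. Hence
\[
\frac{d}{d\xi}\bigl(w^2\dot R_j\bigr)=w\ddot w_j-w_j\ddot w
=w^2(L_j-R_jL_0),
\]
and two integrations give Eq.~(\ref{integ}).

If ${\cal W}\not\equiv0$, no other mass satisfies both sum rules. To see
this, reverse the steps. A trial mass that satisfies them also satisfies
Eqs.~(\ref{fact}) and (\ref{darboux}) for the three histograms, in the
sense that ${\bf x}={\bf X}/g$ obeys the Darboux equation with the trial
$\xi$ and $g=X_{h_0}\sinh\xi/w$. That is all the proof of (a) uses, so the
trial mass gives the same $K$ and hence the same $M_0$.

A convenient choice is $h_0=b(y)$ and $h_1=b(y)\ln\cosh r$, where $b$ is a
smooth rapidity cutoff. These are supported in the window (\ref{window})
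when $m>2p_0$. Equation~(\ref{lap}) gives
\[
\nabla^2h_0=\frac{b_{yy}}{\cosh^2r},\qquad
\nabla^2h_1=2b+\frac{b_{yy}\ln\cosh r}{\cosh^2r}.
\]
If cuts are made only on $z$, we may set $b=1$. Then $L_0=0$, $L_1=2$ and
$w=\sinh\xi$, and Eq.~(\ref{integ}) reduces to
\begin{equation}
\Bigl\langle\ln\frac{m_T}{m}\Bigr\rangle_{m}
-\Bigl\langle\ln\frac{m_T}{m}\Bigr\rangle_{m\to\delta}
=\xi\coth\xi-1 .
\label{log}
\end{equation}
The averages are taken at fixed dilepton mass. By Eq.~(\ref{xi}), the right
side increases strictly with $M$ at fixed $\delta$ and $m<\delta$, so this
one relation fixes the mass scale. It is an exact counterpart of the fitted
mean transverse mass of Ref.~\cite{BCPT}, and Eq.~(\ref{integ}) is its
exact extension to lepton cuts. Table~\ref{tab} shows the size of the
effect.

\begin{table}[ht]
\caption{The right sides of Eqs.~(\ref{main}) and (\ref{log}) at
$m=\delta/2$. The ratio 0.467 is that of case~1 of Ref.~\cite{BCPT}
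($M=96.4$ GeV, $M_0=45$ GeV), which we use only for illustration.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$M_0/M$ & 0 & 0.25 & 0.467 & 0.75 & $\to1$\\
\hline
$K$ & 1 & 0.945 & 0.877 & 0.802 & 0.750\\
$\xi\coth\xi-1$ & 0.155 & 0.259 & 0.341 & 0.440 & 0.521\\
\end{tabular}
\end{ruledtabular}
\end{table}

The statistical cost of Eq.~(\ref{log}) is easily estimated. Take $\delta$
as known, and approximate the spread $\sigma$ of $\ln m_T$ at fixed $m$ by a
constant. A least-squares fit to $N$ events, with the edge value left
free, then has asymptotic variance
\begin{equation}
{\rm Var}(M)\simeq\frac{\sigma^2}{N\,{\rm Var}(\kappa)},\qquad
\kappa(m)=\frac{\partial(\xi\coth\xi)}{\partial M}
=\frac{\sinh\xi\cosh\xi-\xi}{\sinh^3\xi}\ \frac{\delta^2-m^2}{2mM^2},
\end{equation}
where ${\rm Var}(\kappa)$ is taken over the events. The product $M\kappa$
runs from $\delta/(M+M_0)$ at $m=0$ to zero at the edge. Sensitivity is
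thus lost for compressed spectra.

If $g$ is known as a function of the masses, as it is for $Z$ exchange with
specified couplings, binning can be avoided altogether. Let $\psi(\xi,u,z)$
be any smooth function with compact support in the window. Then
\begin{equation}
\Bigl\langle\ \sum_{\rm accepted\ events}\omega\,
\frac{|\xi'|\sinh\xi}{g(m)}\,
\bigl(\partial_\xi^2-\nabla^2-1\bigr)\psi\Bigr\rangle=0 .
\label{unbinned}
\end{equation}
To prove this, use Eq.~(\ref{unfold}), change variables from $m$ to $\xi$,
integrate by parts, and apply Eq.~(\ref{wave}). This is a weight-function
condition in the spirit of Ref.~\cite{KSSY}, but cuts do not displace its
zero.

\subsection{The spoiler decays}

Results (a)--(c) place no condition on the shape of $g$, and for $M_0>0$
they do not use the edge. They therefore apply when $\delta>M_Z$, with $I$
chosen across the $Z$ resonance. The decay $\tz_2\to\tz_1Z$ thus removes
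the visible edge but leaves both masses determined by the accepted rate.
The lever arm in $m$ is only of order $\Gamma_Z$, so this would take a very
large sample.

If $\tz_2\to\tz_1H$ is observed as well, the two spoiler decays provide a
longer lever arm. Both are isotropic by the argument of Sec.~II. With the
same cuts on $z$ they share the same $\rho$. For averages taken without cuts
on the boson decay products, Eq.~(\ref{eigen}) at $m=M_Z$ and $m=M_H$ gives
\begin{align}
{\cal R}_1&\equiv\frac{\langle E_H\rangle}{\langle E_Z\rangle}
=\frac{D+M_H^2}{D+M_Z^2},\\
{\cal R}_2&\equiv
\frac{\langle M_H^2+2q_T^2\rangle_H}{\langle M_Z^2+2q_T^2\rangle_Z}
=\frac{(D+M_H^2)^2-M^2M_H^2}{(D+M_Z^2)^2-M^2M_Z^2}.
\end{align}
These invert to
\begin{equation}
D=\frac{M_H^2-{\cal R}_1M_Z^2}{{\cal R}_1-1},\qquad
M^2=\frac{(D+M_H^2)^2-{\cal R}_2(D+M_Z^2)^2}{M_H^2-{\cal R}_2M_Z^2}.
\label{spoil}
\end{equation}
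The first denominator is positive. The second vanishes only if $D=M_HM_Z$,
which is impossible because $D\ge\delta^2>M_H^2$. The branching fractions
do not appear.

\subsection{The chargino mass}

With $M$ and $M_0$ known, the chargino mass follows from established
ideas: minimization over the unobserved momenta \cite{CH,ASYM}, and the
fact that $P$ is known at the dilepton edge \cite{HPSSY}. This step assumes
direct $\tw_1\tz_2$ production and the three-body decay
$\tw_1\to\ell'\nu\tz_1$. It also uses the hadronic recoil ${\bf J}_T$.

Let $l$ be the momentum of the third lepton, and $k$ that of the
$\nu\tz_1$ system. Then $k^2\ge M_0^2$ and
${\bf k}_T=-{\bf J}_T-{\bf P}_T-{\bf l}_T$. Since
$m_{\tw_1}^2=k^2+2k\cdot l$, every event satisfies
\begin{equation}
m_{\tw_1}^2\ \ge\ {\cal B}\equiv\min_P\left[M_0^2
+2\left(l_T\sqrt{M_0^2+k_T^2}-{\bf l}_T\cdot{\bf k}_T\right)\right].
\end{equation}
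The minimum is over the sphere $P^2=M^2$, $2P\cdot q=D+m^2$.

At $m=\delta$ this sphere shrinks to the true momentum $P=Mq/\delta$.
Equality then holds if the neutrino momentum vanishes and the $\ell'$ and its
$\tz_1$ have equal rapidities. The function ${\cal B}$ is continuous in the
observed momenta. Its upper endpoint is therefore $m_{\tw_1}^2$, provided
one such configuration lies in the support of the accepted rate.

Cuts need not remove these configurations. In case~1 of Ref.~\cite{BCPT},
where $m_{\tw_1}=95.8$ GeV, take both parents at rest and all leptons
transverse, with the third perpendicular to the other two. The lepton
transverse momenta are 25.7, 25.7 and 37.3 GeV, and $\met=37.3$ GeV. This
event passes all the cuts of that paper. The endpoint is, however, thinly
populated.

\section{Summary}

The dilepton edge measures only $m_{\tz_2}-m_{\tz_1}$. We have shown that
the change in the pair's velocity distribution with $m(\ell\bar\ell)$
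determines both masses. The result, Eq.~(\ref{main}), holds for any
production mechanism, polarization and dilepton spectrum, and it is exact
after cuts. It is nondegenerate for lepton $p_T$ and rapidity cuts combined
with any cuts on the rest of the event. For other selections, the possible
exceptions are characterized by Eq.~(\ref{degen}).

The method needs no template of the kind used in Ref.~\cite{AFKW}, no decay
spectrum as in Refs.~\cite{SHAPE,CKMP,KSSY}, and no missing-momentum
endpoint as in Refs.~\cite{KINK,ASYM}. Mass slicing, Majorana isotropy,
angular moments and the Darboux equation are all known. What is new, to our
knowledge, is their use as a local equation inside the acceptance, together
with the mass formula, the uniqueness proof and the sum rules that follow.
The masses remain determined above the spoiler threshold. For three-body
chargino decays, a standard endpoint completes the spectrum.

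These are statements about expected signal rates. We have not simulated
resolution, QED radiation or background subtraction, and we have not shown
that the statistical error is smaller than that of existing methods. A
likelihood fit with the correct model should be more precise, and the
weights $\omega$ become large where the angular acceptance is small.
Decays through on-shell sleptons and overlapping signals from several
neutralinos are not covered. A detector-level study of Eqs.~(\ref{integ})
and (\ref{unbinned}) is needed to find the luminosity at which the removal
of model dependence outweighs its statistical cost.

\end{document}
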